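\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\Qb{\overline{\Q}}
\def\pp{\mathfrak{p}}
\def\Ot{\widetilde{O}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lc}{lc}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{teo}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{main}{Theorem}

\begin{document}

\title[Low degree factors in quasi-linear time]{Low degree factors of sparse
(lacunary) polynomials in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a Monte Carlo algorithm that finds the irreducible factors of degree
$\le d$ of a sparse polynomial over a number field, with their multiplicities.
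For a fixed number of variables, its bit complexity is polynomial in $d$ and
quasi-linear in the sparse length of the input, all coefficients being written
with the same number of bits. Over a fixed field it uses a logarithmic number
of random bits, so the known deterministic polynomial-time bounds follow from
it.
\end{abstract}
\maketitle

\section*{Introduction}

Polynomials with rational coefficients can be factored in time polynomial in
their dense length~\cite{LLL82}. For the {\it sparse} (or lacunary) encoding,
in which
$$
f=\sum_{j=1}^t a_jx^{\alpha_j}y^{\beta_j}\in\Z[x,y]
$$
is given by its non-zero coefficients and its exponents in binary, a complete
factorization may be exponentially longer than the bit length $\ell(f)$ of the
input. One asks instead for the factors of degree at most a given $d$.

In one variable, F.~Cucker, P.~Koiran and S.~Smale found the integer roots in
polynomial time~\cite{CKS99}, and H.W.~Lenstra Jr.\ found all factors of degree
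$\le d$~\cite{Len99}. In two variables, E.~Kaltofen and P.~Koiran treated linear
factors~\cite{KaKo05}. Then M.~Avenda\~no, T.~Krick and M.~Sombra showed that
the irreducible factors of degree $\le d$ and their multiplicities can be
computed deterministically in $(d\cdot\ell(f))^{O(1)}$ bit
operations~\cite[Thm~1]{AKS07}. Kaltofen and Koiran obtained this independently
for any fixed number of variables, along with a randomized algorithm for an
unbounded number~\cite{KaKo06}. A second approach, through Wronskians, was
developed in~\cite{CGKPS13} and by B.~Grenet in~\cite{Gre16}.

These algorithms cut $f$ into pieces and factor the pieces as dense
polynomials. In two variables a piece can have dense length of order $t^2$ even
when all the coefficients are $\pm1$, so the cost is at least quadratic before
any factoring starts. By contrast, quasi-linear randomized algorithms are now
known for sparse interpolation and exact division~\cite{GGPR22}. For a {\it
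dense} square-free polynomial in one variable, Y.~Feng and I.~Nir recently
found the integer roots in deterministic quasi-linear time~\cite{FeNi26}.

\medskip
We show that the problem of low degree factors can be solved in quasi-linear
time. Let $\tau$ be the largest bit length of a coefficient of $f$, and set
$$
L:=\ell(f)+t\,\tau .
$$
Up to a constant, this is the sparse length of $f$ when each coefficient
occupies $\tau$ bits. It is at most of the order of the size
$t(\tau+\log\deg f)$ used in~\cite{GGPR22}. We have $L=O(\ell(f))$ when the
coefficients have comparable lengths, and $L=O(\ell(f)^2)$ always.

\begin{main}\label{main1}
There is a randomized algorithm that, given a non-zero $f\in\Z[x,y]$ and
$d\ge1$, returns with probability at least $3/4$ the irreducible factors of $f$
in $\Q[x,y]$ of degree $\le d$ and their multiplicities. For every
$\varepsilon>0$ it performs
$$
O_\varepsilon(L^{1+\varepsilon})\cdot d^{O(1)}
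$$
bit operations. It uses $O(\log(dL))$ random bits.
\end{main}

The exponent $1$ of $L$ is optimal: if $x-1$ divides $f$, this ceases to be true
when any single bit of a coefficient is changed. Running the algorithm for all
values of the random bits and taking the majority gives
back~\cite[Thm~1]{AKS07}.

The result extends to number fields and to more variables. Let $K=\Q(\theta)$ be
given by the minimal polynomial $\varphi$ of an algebraic integer $\theta$, of
degree $\delta$ and dense bit length $\ell(K)$. An element of $\Z[\theta]$ is
given by its $\delta$ integer coordinates.

\begin{main}\label{main2}
There is a randomized algorithm that, given $K$, a non-zero
$f\in\Z[\theta][x_1,\dots,x_n]$ and $d\ge 1$, returns with probability at least
$3/4$ the irreducible factors of $f$ over $K$ of degree $\le d$ and their
multiplicities. Set $\sigma:=\binom{n+d}{n}\,\ell(K)$. For every
$\varepsilon>0$ the algorithm performs
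$O_\varepsilon(L^{1+\varepsilon})\cdot\sigma^{O(1)}$ bit operations. It uses
$O((n+\delta)\log(\sigma L))$ random bits.
\end{main}

Thus the cost is polynomial in $d$ for fixed $n$, polynomial in $n$ for fixed
$d$, and quasi-linear in $L$ in both cases. To our knowledge the bound is new
already for the rational roots of a sparse polynomial in one variable.

\medskip
That case shows the idea. Let $\xi\in\Q$ be a root of height about $\lambda>0$.
By the gap principle of~\cite{CKS99,Len99}, $\xi$ remains a root when every long
gap between the exponents of $f$ is shortened to about $\tau/\lambda$. The
resulting polynomial has degree about $L/\lambda$. On the other hand, about
$\lambda$ digits of the $p$-adic expansion of $\xi$ determine it. Computing {\it
all} the $p$-adic roots of the shortened polynomial to this precision therefore
costs about
$$
(L/\lambda)\cdot\lambda=L ,
$$
whatever $\lambda$ is, and it suffices to let $\lambda$ run through a geometric
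progression. Adapting the gap to the size of the factor was proposed
in~\cite[\S3.4]{AKS07} as a practical improvement. The recovery of a factor from
a $p$-adic approximation goes back to~\cite{LLL82}.

We cannot afford to test the candidates one at a time, nor to obtain
multiplicities by running through the successive derivatives of $f$ as
in~\cite{Len99}. We prove instead a gap theorem that preserves multiplicities
and leaves a polynomial of quasi-linear degree. (For factors whose Newton
polytope has dimension $\ge2$, Grenet's gap theorem~\cite{Gre16} preserves
multiplicities, with pieces of degree quadratic in $t$.) One specialization of
this polynomial over a finite field then settles divisibility, irreducibility
and multiplicity for all the candidates at once.

\medskip
Two questions remain open. We do not know whether quasi-linear time can be
reached deterministically, even for the multiplicity of $x-1$. Nor do we know
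whether $L$ can be replaced by $\ell(f)$ when the coefficients have very
different lengths; see~\cite{GGPR24} for this issue in sparse arithmetic.

\medskip
Section~\ref{heights} contains the estimates for heights and
Section~\ref{gaps} the gap theorem. The algorithm is described and analyzed in
Section~\ref{algo}.

\section{Heights}\label{heights}

We keep the notation of Theorem~\ref{main2} and set $N:=\binom{n+d}{n}$. We
write $\Ot(X)$ for a quantity bounded by $X\cdot(\sigma\log 2L)^{O(1)}$, and call
a quantity {\it polynomially bounded} if it is at most $(\sigma L)^{O(1)}$. The
implied constants are absolute, so such bounds can serve as parameters of the
algorithm. Irreducible polynomials are considered up to scalars.

We often single out one variable, call it $y$, and write $x$ for the other
$n-1$. Then $\lc$ and $\Res$ denote the leading coefficient and the resultant
with respect to $y$, and $D_j:=\frac1{j!}\partial_y^j$. The letter $\omega$
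always denotes a {\it torsion point}, that is, a value of $x$ whose coordinates
are roots of unity. For $n=1$ there is one such point, the empty one.

\subsection{Height of numbers and polynomials}

We denote by $h(\xi)$ the absolute logarithmic Weil height of $\xi\in\Qb$, and by
$h(g)$ the height of the projective point formed by the coefficients of a
polynomial $g$; see~\cite[Ch.~1]{BoGu06}. For a polynomial $P$ over $\OO_K$, let
$\|P\|$ be the largest $\ell^1$-norm of its images under the embeddings
$K\hookrightarrow\C$. This norm is submultiplicative. We fix an integer $H$ with
$$
\max\{1,\log\|f\|\}\le H=\Ot(\tau),\qquad\mbox{so that}\qquad tH=\Ot(L).
$$

\begin{lem}\label{normal}
Every non-zero $g\in K[x,y]$ of degree $\le d$ has a non-zero scalar multiple in
$\Z[\theta][x,y]$ of bit length $\Ot(1+h(g))$.
\end{lem}

\begin{proof}
Scale $g$ so that one coefficient is $1$. Each coefficient then has height at
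most $h(g)$. So its conjugates, and the leading coefficient of its minimal
polynomial over $\Z$, are bounded by $\exp(\delta h(g))$. Multiplying $g$ by these
at most $N$ leading coefficients and by the discriminant of $\varphi$ brings it
into $\Z[\theta][x,y]$. The coordinates are bounded by inverting the Vandermonde
matrix of the conjugates of $\theta$.
\end{proof}

We call such a multiple {\it normalized}. Part (b) of the next lemma is the usual
gap inequality, compare~\cite{Len99} and~\cite[Lem.~2.3]{AKS07}.

\begin{lem}\label{two}
Let $P\in\OO_K[x,y]$ and $\xi\in\Qb^\times$.
\begin{itemize}
\item[(a)] If $P(\omega,y)$ is non-zero and vanishes to order $j$ at $\xi$, then
$j\,h(\xi)\le\log\|P\|$.
\item[(b)] Let $P=r+y^\gamma s$ with $\deg_y r\le\gamma-\Delta$ and $\Delta\ge1$.
If $P(\omega,\xi)=0$ and $s(\omega,\xi)\ne0$, then $\Delta\,h(\xi)\le\log\|P\|$.
\end{itemize}
\end{lem}

\begin{proof}
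For a place $v$ of $K(\omega,\xi)$, set $C_v:=\|P\|$ if $v$ is Archimedean and
$C_v:=1$ otherwise. In (a), let $c$ be the leading coefficient of $P(\omega,y)$.
Landau's inequality and Gauss's lemma give $|c|_v\max\{1,|\xi|_v\}^j\le C_v$.
In (b) we have $|s(\omega,\xi)|_v\max\{1,|\xi|_v\}^\Delta\le C_v$. This is clear
if $|\xi|_v\le1$, and otherwise follows from
$s(\omega,\xi)=-\xi^{-\gamma}r(\omega,\xi)$. In both cases the product formula
gives the result.
\end{proof}

\subsection{Height of points on a hypersurface}

\begin{defn}
Let $g\in K[x,y]$ be irreducible with $\deg_yg\ge1$, and let $\lambda>0$. We say
that $g$ is {\it $\lambda$-high} if some $P\in K[x,y]$ not divisible by $g$
vanishes at all the zeros $(\omega,\xi)$ of $g$ with $h(\xi)<\lambda$.
\end{defn}

\begin{lem}\label{point}
Let $g$ be $\lambda$-high, let $Q\in\OO_K[x,y]$ be non-zero and set
$j:=\mult_g(Q)$. Then $g$ has a zero $(\omega,\xi)$ with $h(\xi)\ge\lambda$ such
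that $Q(\omega,y)$ vanishes to order exactly $j$ at $\xi$. In particular
$j\lambda\le\log\|Q\|$.
\end{lem}

\begin{proof}
With $P$ as in the definition, $W:=P\cdot\partial_yg\cdot Q/g^j$ is prime to $g$.
Torsion points are Zariski dense, so $\lc(g)\Res(g,W)$ is non-zero at some
$\omega$. Any root $\xi$ of $g(\omega,y)$ has $W(\omega,\xi)\neq0$ and is as
required. The last assertion follows from Lemma~\ref{two}(a).
\end{proof}

For $\nu\in\Z^n$ let $\nu^+$ and $\nu^-$ be its positive and negative parts, and
put $X:=(x_1,\dots,x_n)$. An irreducible polynomial over $K$ is {\it cyclotomic}
if it is divisible by $X^{\nu^+}-\zeta X^{\nu^-}$ for some primitive vector $\nu$
and some root of unity $\zeta$.

We need two known results. By Laurent's theorem~\cite{Lau84}, the Zariski closure
of any set of torsion points of $(\Qb^\times)^n$ is a finite union of translates
of subtori by torsion points. By a theorem of Amoroso and Zannier~\cite{AmZa00},
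there is an absolute $c>0$ such that
$$
h(\xi)\ge\frac cD\Big(\frac{\log\log5D}{\log2D}\Big)^{13}
$$
whenever $\xi\ne0$ is not a root of unity and has degree $D$ over an abelian
extension of $\Q$. We fix a rational $c_0\in(0,1]$ such that the right-hand side
is at least $c_0D^{-2}$ for all $D$, and set
$$
\lambda_0:=c_0(\delta d)^{-2},\qquad\mbox{so that}\qquad 1/\lambda_0=\Ot(1).
$$
Part (a) below follows the method of~\cite{KaKo06}.

\begin{prop}\label{high}
Let $g\in K[x,y]$ be irreducible of degree $\le d$, with $\deg_yg\ge1$.
\begin{itemize}
\item[(a)] If $g$ is neither $y$ nor cyclotomic, then it is $\lambda_0$-high.
\item[(b)] If $g$ is not $\lambda$-high, then $h(g)\le N(d\lambda+\log N)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Consider the zeros of $g$ all of whose coordinates are roots of unity. Their
closure is defined over $K$, and by Laurent's theorem it has no component of
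codimension $1$. So they lie on a hypersurface $P_0=0$ with $P_0\in K[x,y]$ prime
to $g$. Let $(\omega,\xi)$ be a zero of $g$ with $\lc(g)(\omega)\ne0$ and
$h(\xi)<\lambda_0$. Then $\xi$ has degree at most $\delta d$ over $\Q(\omega)$, so
it is zero or a root of unity. Hence we can take $P:=y\cdot\lc(g)\cdot P_0$.

(b) Let $V$ be the space of polynomials over $\Qb$ of degree $\le\deg g$ that
vanish at all the zeros $(\omega,\xi)$ of $g$ with $h(\xi)<\lambda$. It is stable
under $\mathrm{Gal}(\Qb/K)$, so it is spanned by polynomials over $K$. These are
multiples of $g$ by hypothesis, hence $V=\Qb\,g$.

Let $N'\le N$ be the number of monomials of degree $\le\deg g$. Then $N'-1$ of
these zeros $(\omega_i,\xi_i)$ already cut out $V$. The coefficients of $g$ are
proportional to the signed maximal minors of the matrix of values of the
monomials at these points. At a place $v$, each minor is bounded by
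$\prod_i\max\{1,|\xi_i|_v\}^d$, times $N!$ if $v$ is Archimedean. Summing over
the places gives the bound.
\end{proof}

\section{A gap theorem with multiplicities}\label{gaps}

Let $\Delta\ge1$ be an integer. List the distinct $y$-exponents of $f$ in
increasing order, and cut the list wherever two consecutive ones differ by at
least $\Delta$. This gives
$$
f=\sum_i y^{\gamma_i}f_i,\qquad y\nmid f_i,\qquad \deg_yf_i<t\Delta .
$$
We call the $f_i$ the {\it $\Delta$-blocks} of $f$.

\begin{teo}\label{gap}
Let $g$ be $\lambda$-high and suppose that
\begin{equation}\label{cond}
\lambda\Delta>H+\frac H\lambda\,\lceil\log_2(t\Delta)\rceil .
\end{equation}
Then $\mult_g(f)=\min_i\mult_g(f_i)$.
\end{teo}

\begin{proof}
Let $j$ be the minimum, attained at $i=i_0$. Clearly $g^j$ divides $f$.
Lemma~\ref{point} applied to $f_{i_0}$ shows that $j\le H/\lambda$, and gives a
zero $(\omega,\xi)$ of $g$ with
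$$
h(\xi)\ge\lambda\qquad\mbox{and}\qquad D_jf_{i_0}(\omega,\xi)\ne0 .
$$
We differentiate the blocks, but not the monomials $y^{\gamma_i}$:
$$
P:=\sum_iy^{\gamma_i+j}D_jf_i .
$$
This polynomial is obtained from $f$ by multiplying each term, of $y$-exponent
$\beta$ and lying in the $i$-th block, by
$\binom{\beta-\gamma_i}{j}\le(t\Delta)^j$. So $\log\|P\|<\lambda\Delta$
by~(\ref{cond}). Each $f_i(\omega,y)$ vanishes to order at least $j$ at $\xi$,
hence Leibniz's rule gives $P(\omega,\xi)=\xi^jD_jf(\omega,\xi)$.

Suppose that $g^{j+1}$ divides $f$. Then $P(\omega,\xi)=0$. By
Lemma~\ref{two}(b), every tail $\sum_{i\ge i_1}y^{\gamma_i+j}D_jf_i$ vanishes at
$(\omega,\xi)$. Subtracting two consecutive tails yields
$D_jf_{i_0}(\omega,\xi)=0$, a contradiction.
\end{proof}

A {\it scale} is a number $\lambda=2^i\lambda_0\le H$ with $i\in\N$. There are
$\Ot(1)$ scales. For each of them let $\Delta_\lambda$ be the least power of $2$
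satisfying~(\ref{cond}). Since $1/\lambda=\Ot(1)$, we have
$\Delta_\lambda=\Ot(H/\lambda)$.

To {\it compress} $f$ in $y$ at scale $\lambda$, we shift its
$\Delta_\lambda$-blocks so that the first one starts at $y^0$ and the gaps
between consecutive blocks are exactly $\Delta_\lambda$. This takes $\Ot(L)$ bit
operations. It changes neither the coefficients, nor the exponents of $x$, nor
the blocks, and the result has degree in $y$ less than
\begin{equation}\label{degree}
t\Delta_\lambda=\Ot(L/\lambda).
\end{equation}
By Theorem~\ref{gap}, applied before and after, compression preserves the
multiplicity of every $\lambda$-high polynomial. It also preserves that of every
irreducible $g\in K[x]$, which is the least multiplicity of $g$ in a coefficient
of a power of $y$.

Let $F$ be obtained by compressing $f$ at scale $\lambda_0$ in each of the $n$
variables in turn. From Proposition~\ref{high}(a) we get:

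\begin{cor}\label{compress}
The polynomial $F$ has degree $\Ot(L)$ and is not divisible by any variable.
Every irreducible polynomial of degree $\le d$ that is neither a variable nor
cyclotomic has the same multiplicity in $F$ as in $f$.
\end{cor}

For a choice of $y$ and a scale $\lambda$, let $F_\lambda$ be the compression of
$F$ in $y$ at scale $\lambda$. Note that $F_{\lambda_0}=F$.

\begin{cor}\label{scale}
Let $g$ be an irreducible factor of $F$ of degree $\le d$ with $\deg_yg\ge1$.
There is a scale $\lambda$ such that $g$ divides $F_\lambda$ and
$h(g)\le N(2d\lambda+\log N)$. If $g$ is normalized, its bit length is then
$\Ot(\lambda)$.
\end{cor}

\begin{proof}
If $g$ is not $\lambda_0$-high, take $\lambda=\lambda_0$ and apply
Proposition~\ref{high}(b). Otherwise take the largest scale $\lambda$ at which
$g$ is $\lambda$-high, so that $g$ divides $F_\lambda$. Then $g$ is not
$2\lambda$-high: this follows from maximality if $2\lambda\le H$, and from
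Lemma~\ref{point} with $Q=F$ if $2\lambda>H$. So Proposition~\ref{high}(b)
applies again. The last assertion follows from Lemma~\ref{normal}.
\end{proof}

\section{Computing the low degree factors}\label{algo}

We first find the cyclotomic factors of $f$. For the other factors we work with
$F$: we compute a list of candidates, and then select from it. The algorithm
stops with an arbitrary answer whenever a step cannot be carried out, so the
time bounds hold for all values of the random bits. We assume $\varepsilon\le1$.

\subsection{Subroutines and random choices}\label{tools}

We use fast arithmetic for integers and polynomials, including gcds and
multifactor Hensel lifting~\cite[Ch.~8--11, \S15.5]{GaGe13}. We also need the
following three routines.

\smallskip\noindent{\it Short vectors.}
Let $\Lambda\subset\Z^r$ be defined by $s\ge1$ linear congruences modulo an
integer of $\beta$ bits. A non-zero vector of $\Lambda$ at most $2^{O(r)}$ times
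as long as a shortest one can be computed deterministically in
$(rs)^{O(1)}\,O_\varepsilon(\beta^{1+\varepsilon})$ bit operations. For this one
obtains a basis from a Hermite normal form~\cite{HaMc91}, and reduces it with
the algorithm of Novocin, Stehl\'e and Villard~\cite{NSV11}.

\smallskip\noindent{\it Random primes.}
Given a large $B$, draw $O(\log B)$ pairwise independent uniform integers from
$[2^\beta,2^{\beta+1})$, where $\beta:=\lceil3\log_2B\rceil$, and let $p$ be the
first that is prime~\cite{AgKS04}. This uses $O(\log B)$ random bits. The primes
have density $\Omega(1/\beta)$ in this interval, so by Chebyshev's inequality we
find one with probability $\ge0.995$. A fixed integer $E\ne0$ with $\log|E|\le B$
has at most $B$ prime divisors in the interval. Hence with probability $\ge0.99$
we obtain a prime $p>B$ that does not divide $E$.

We always take $B$ polynomially bounded and larger than $\deg F$ and
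$(12\delta d)^2$, and we include the discriminant of $\varphi$ in $E$. The first
irreducible factor of $\varphi$ modulo $p$, in lexicographic order, defines a
prime $\pp$ of $\OO_K$. Lifting that factor gives a presentation of
$\OO_K/\pp^k$ as a free $\Z/p^k$-module. To ensure that an element of $\OO_K$ is
not in $\pp$, we include its norm in $E$.

\smallskip\noindent{\it Factors over $\F_q$.}
Let $\F_q$ be $\F_p$ or $\OO_K/\pp$. Given a polynomial of degree $M<p$ over
$\F_q$, we can find its monic irreducible factors of degree $\le\delta d$, with
their multiplicities, in $\Ot(M)$ bit operations~\cite[Ch.~14]{GaGe13}. We recall
the method in order to count the random bits.

The square-free decomposition and the first $\delta d$ steps of distinct degree
factorization are deterministic. They leave products of distinct irreducible
polynomials of a common degree $i\le\delta d$. We split these by taking gcds
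with $(y+\eta)^{(q^i-1)/2}-1$ for several $\eta\in\F_q$. Two factors $u\neq u'$
are separated as soon as $(uu')(-\eta)$ is a non-square. By Weil's bound this
holds for at least $(q-2i-(2i-1)\sqrt q)/2\ge q/3$ values of $\eta$.

We read $\eta$ from a string of $O(\delta\log\sigma L)$ bits, by reduction modulo
$q$. Then each pair is separated by at least one sixth of the strings. A random
walk of length $k$ on an explicit expander of constant degree misses such a set
with probability $2^{-\Omega(k)}$~\cite[Thm~3.6]{HLW06}. We use one walk, of
length $O(\log\sigma L)$, for all the calls to this routine, and we sort its
outputs. Until a call fails, the inputs do not depend on the walk, and the total
number of pairs is polynomially bounded. So all the calls succeed with
probability $\ge0.99$, at the price of $O(\delta\log\sigma L)$ random bits. The
probabilities stated in the next three subsections leave this source of error
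aside.

\subsection{Cyclotomic factors}

\begin{prop}\label{cyclo}
The cyclotomic polynomials of degree $\le d$ over $K$ can be listed in $\Ot(1)$
bit operations. With one random prime, their multiplicities in $f$ can be
computed in $\Ot(L)$ bit operations, with probability $\ge0.99$.
\end{prop}

\begin{proof}
Such a polynomial has the form $g=X^{(\deg\psi)\nu^-}\psi(X^\nu)$, where $\nu$ is
primitive and $\psi$ is the minimal polynomial over $K$ of a root of unity
$\zeta$. There are at most $N^2$ choices for $\nu$. Since
$[\Q(\zeta):\Q]\le\delta d$, the order of $\zeta$ is at most $2(\delta d)^2$. So
the possible $\psi$ are found by dense factorization over $K$~\cite{Len83}.

Fix $g$ and choose $w\in\Z^n$ of bit length $\Ot(1)$ with
$\langle w,\nu\rangle=1$. Write each exponent of $f$ as $\alpha+k\nu$ with
$\langle w,\alpha\rangle=0$. Grouping terms gives
$f=\sum_\alpha X^\alpha f_\alpha(X^\nu)$. The monomials $X^\alpha$ with
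$\langle w,\alpha\rangle=0$ form a basis of the ring of Laurent polynomials over
$K[X^{\pm\nu}]$. Hence $\mult_g(f)$ is the least order of vanishing of an
$f_\alpha$ at $\zeta$.

Let $f_\alpha(z)=\sum_{j=1}^sa_jz^{k_j}$. Its order $e$ at $\zeta$ is the least
$i$ for which $S_i:=\sum_ja_j\zeta^{k_j}k_j^i$ is non-zero. Therefore the
polynomial
$$
\Theta(T):=\sum_{j}a_j\zeta^{k_j}\prod_{l\ne j}(T-k_l)
=\prod_{l}(T-k_l)\cdot\sum_{i\ge0}S_iT^{-i-1}
$$
has degree exactly $s-1-e$.

Expand the $\Ot(1)$ numbers $\theta^i\zeta^k$, $0\le i<\delta$, in a $\Q$-basis of
$K(\zeta)$ and clear a common denominator. This turns $\Theta$ into a vector of
integer polynomials of polynomially bounded bit length. Its reduction modulo $p$
is computed by adding the fractions $a_j\zeta^{k_j}/(T-k_j)$ along a binary
tree, without cancelling. Once the data are reduced modulo $p$, this takes
$\Ot(s)$ bit operations. The degree is correct if $p$ does not divide one
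non-zero coordinate of the leading coefficient of $\Theta$. We include these
coordinates in $E$, for all $g$ and $\alpha$.
\end{proof}

\subsection{Computing the candidates}

Fix the variable $y$. For $P\in\OO_K[x,y]$ and a ring homomorphism
$\pi:\OO_K[x]\to R$ such that $\pi(\lc P)$ is a unit, we write $P^\pi$ for the
monic polynomial $\pi(P)/\pi(\lc P)\in R[y]$.

\begin{lem}\label{special}
Let $g,P\in\OO_K[x,y]$ be non-zero, with $g$ irreducible over $K$ and
$\deg_yg\ge1$. Set $e:=\mult_g(P)$. Then
$$
\rho(g,P):=\lc(g)\lc(P)\Res(g,D_eP)\in\OO_K[x]
$$
is non-zero. If $R$ is local and $\pi(\rho(g,P))$ is a unit, then
$P^\pi=(g^\pi)^eQ$, where $Q$ is prime to $g^\pi$ over the residue field. If
moreover $e\ge1$, then $g^\pi$ is square-free over the residue field.
\end{lem}

\begin{proof}
Put $g_1:=g/\lc(g)$ and $P_1:=P/\lc(P)$. After inverting the two leading
coefficients in $\OO_K[x]$, division gives $P_1=g_1^eQ_1$, and
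$$
D_eP_1\equiv(\partial_yg_1)^eQ_1\pmod{g_1}.
$$
So $g$ does not divide $D_eP$, and $\rho(g,P)\ne0$. The resultant lies in the
ideal $(g,D_eP)$. Hence $(\partial_yg_1)^eQ_1$ is invertible modulo $g_1$ over
$\OO_K[x][1/\rho(g,P)]$. Now apply~$\pi$.
\end{proof}

If the degrees and the logarithms of the norms of $g$ and $P$ are polynomially
bounded, so are those of $\rho(g,P)$, by Sylvester's determinant.

The next lemma is a form of Kaltofen's effective Hilbert irreducibility
theorem~\cite{Kal85}, and the proof follows his.

\begin{lem}\label{plane}
Let $g\in K[x,y]$ be irreducible of degree $\le d$, with $m:=\deg_yg\ge1$. Let
$a\in\Z^{n-1}$ be such that $g(a,y)$ is square-free of degree $m$. There is a
non-zero polynomial $\Gamma$ over $K$ of degree $\le d^2(d+1)^2$ such that
$g(a+zb,y)$ is irreducible in $K(z)[y]$ for all $b\in\Z^{n-1}$ with
$\Gamma(b)\ne0$.
\end{lem}

\begin{proof}
Treat $b$ as a vector of indeterminates. A root $y_0$ of $g(a,y)$ extends to a
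root $Y\in K(y_0)[b][[z]]$ of $g(a+zb,y)$, whose coefficient of $z^i$ has degree
$\le i$ in $b$. Consider the condition
$$
P(z,Y)\equiv0\pmod{z^{d^2+1}}
$$
on polynomials $P(z,y)$ of degree $\le d$ with $\deg_yP<m$. Written in a
$K$-basis of $K(y_0)$, it is a homogeneous linear system in at most $(d+1)^2$
unknowns, with entries in $K[b]$ of degree $\le d^2$.

For a non-zero solution $P$ over $K(b)$, the resultant of $g(a+zb,y)$ and $P$
would have degree $\le d^2$ in $z$ and be divisible by $z^{d^2+1}$, so it would
vanish. This is impossible: $g(a+zb,y)$ is irreducible over $K(a+zb)$, hence
over its purely transcendental extension $K(b,z)$. So the system has a non-zero
minor $\Gamma$ of size equal to the number of unknowns. If $\Gamma(b)\ne0$, the
irreducible factor of $g(a+zb,y)$ in $K[z,y]$ that vanishes at $Y$ must have
degree $m$ in $y$.
\end{proof}

Choose $a,c\in\{1,\dots,B_0\}^{n-1}$ uniformly at random, where $B_0$ is a
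sufficiently large, polynomially bounded power of $2$. Choose also a random
prime $p$. Set
$$
\mathcal B:=c+\{\beta\in\N^{n-1}:\beta_1+\cdots+\beta_{n-1}\le2d\}.
$$
This set has at most $N^2$ elements, and no non-zero polynomial of degree
$\le2d$ vanishes on a translate of it. For each scale $\lambda$ we fix a
precision $k=\Ot(\lambda)$, specified in the proof below, and consider
$$
R:=(\OO_K/\pp^k)[z]/(z^{d^2+1}),\qquad
\pi_b:\OO_K[x]\to R,\quad x\mapsto a+zb\qquad(b\in\mathcal B).
$$
The ring $R$ is local, with residue field $\F_q=\OO_K/\pp$, and all the $\pi_b$
induce the same map to $\F_q$. Starting from an empty list $\mathcal C$, we do
the following at each scale.

\begin{enumerate}
\item Compute $F_\lambda^{\pi_b}\in R[y]$ for each $b\in\mathcal B$.
\item Find the monic irreducible factors $u$ of degree $\le d$ of their common
reduction in $\F_q[y]$, and their multiplicities $e_u$.
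\item For each $b$, lift the factors $u^{e_u}$ simultaneously to monic factors
$U_{u,b}$ of $F_\lambda^{\pi_b}$, first modulo $\pp^k$ and then modulo
$z^{d^2+1}$. Compute the monic $u_b\in R[y]$ of degree $\deg u$ such that
$u_b^{e_u}$ and $U_{u,b}$ have the same $\deg u+1$ highest coefficients.
\item For each $u$ and all $1\le m\le d'\le d$, compute a short vector $G$ of the
lattice
$$
\{G\in\Z[\theta][x,y]:\ \deg G\le d',\ \deg_yG\le m,\
u_b\mid\pi_b(G)\mbox{ for all }b\in\mathcal B\}.
$$
Add $G$ to $\mathcal C$ if it involves $y$.
\end{enumerate}

In step (3) the equations for $u_b$ are triangular, with $e_u$ on the diagonal.
Since $e_u<p$, they have a unique solution.

\begin{prop}\label{cand}
The list $\mathcal C$ is computed in $\Ot(1)\,O_\varepsilon(L^{1+\varepsilon})$
bit operations and has total bit length $\Ot(L)$. With probability $\ge0.97$, for
all $n$ choices of $y$ at once, it contains a scalar multiple of every
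irreducible factor of $F$ of degree $\le d$ that involves $y$.
\end{prop}

\begin{proof}
An operation in $R$ costs $\Ot(\lambda)$, and $M:=\deg_yF_\lambda$ is
$\Ot(L/\lambda)$ by~(\ref{degree}). The exponents of $F_\lambda$ are $\Ot(L)$ and
$\lambda\le H$, so step (1) costs $\Ot(t\tau+t\lambda+M\lambda)=\Ot(L)$. Steps (2)
and (3) cost $\Ot(M\lambda)=\Ot(L)$. Step (4) treats $\Ot(M)$ lattices, each of
rank $\le\delta N$ and defined by $\Ot(1)$ congruences modulo $p^k$. Each costs
$\Ot(1)\,O_\varepsilon(\lambda^{1+\varepsilon})$. Each contains the constant
polynomial $p^k$, so the vector found has bit length $\Ot(\lambda)$. This proves
the first assertion.

Let $g$ be a normalized factor as in the statement, and let $\lambda$ be given by
Corollary~\ref{scale}. We require that
\begin{equation}\label{lucky}
\rho(g,F_\lambda)(a)\notin\pp\qquad\mbox{and}\qquad
\Gamma(b)\ne0\ \mbox{ for all }b\in\mathcal B .
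\end{equation}
Here $\Gamma$ is given by Lemma~\ref{plane}, which applies by Lemma~\ref{special}
once $\rho(g,F_\lambda)(a)\ne0$. There are at most $n\deg F$ pairs $(y,g)$. By the
Schwartz--Zippel lemma, applied to $a$ and then to $c$, and by the choice of $p$,
condition~(\ref{lucky}) holds for all of them with probability $\ge0.97$.

Assume~(\ref{lucky}), and let $u$ be an irreducible factor of the reduction of
$g^{\pi_b}$. By Lemma~\ref{special}, $e_u=\mult_g(F_\lambda)$, and $u$ lifts to a
monic factor of $g^{\pi_b}$. The $e_u$-th power of this lift is $U_{u,b}$, by the
uniqueness in Hensel's lemma, so the lift is $u_b$. Hence $g$ belongs to the
lattice of step (4) with $d'=\deg g$ and $m=\deg_yg$. The short vector $G$ of
that lattice therefore has bit length $\Ot(\lambda)$, with a bound that does not
depend on $k$.

Put $g_b:=g(a+zb,y)$ and $G_b:=G(a+zb,y)$. We claim that $G_b\in K(z)\,g_b$. We
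may assume that $G_b\neq0$. The resultant $r:=\Res(g_b,G_b)\in\OO_K[z]$ has degree
$\le d^2$, and $\|r\|\le\exp(\Ot(\lambda))$ independently of $k$. We take
$k=\Ot(\lambda)$ large enough for this bound to give $\|r\|^\delta<2^k$. The image
of $r$ in $R[y]$ is a constant divisible by the non-constant monic polynomial
$u_b$, so it is zero. Thus the coefficients of $r$ lie in $\pp^k$. Their norms
are divisible by $p^k$ and smaller than $2^k$ in absolute value, so $r=0$. Since
$g_b$ is irreducible of degree $m$ over $K(z)$ and $\deg_yG_b\le m$, the claim
follows.

The coefficients of $\lc(g)G-G_mg$ as a polynomial in $y$, where $G_m$ is the
coefficient of $y^m$ in $G$, have degree $\le2d$. By the claim they vanish on
the lines $a+zb$, in particular on $a+\mathcal B$. So they are zero, and $g$
divides $G$. As $\deg G\le\deg g$, the polynomial $G$ is a scalar multiple
of~$g$.
\end{proof}

\subsection{Selecting the factors}

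The list $\mathcal C$ may also contain reducible polynomials and polynomials
that do not divide $F$. Choose a new random point $a'$ and a new random prime
$p'$, and let $\pi:\OO_K[x]\to\OO_K/\pp'$ be given by $x\mapsto a'$.

Compute the monic irreducible factors $u$ of degree $\le d$ of $F^\pi$ and their
multiplicities $e_u$, and factor $G^\pi$ for every $G\in\mathcal C$. For each $u$,
consider the candidates $G$ with $u\mid G^\pi$. If there are any, select the first
one of least total degree, and assign to it the multiplicity $e_u$. By sorting,
all this takes $\Ot(L)$ bit operations.

\begin{prop}\label{select}
Suppose that the lists $\mathcal C$ contain the factors stated in
Proposition~\ref{cand}. With probability $\ge0.98$, for all choices of $y$, the
selected candidates are exactly the irreducible factors of $F$ of degree $\le d$
that involve $y$, with their multiplicities.
\end{prop}

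\begin{proof}
We require that $\pi$ does not vanish on $\lc(F)$, on $\lc(G)$ for
$G\in\mathcal C$, or on $\rho(g,F)$ for any normalized irreducible $g$ that
involves $y$ and divides some $G\in\mathcal C$. By Gelfond's
inequality~\cite[\S1.6]{BoGu06} we have $h(g)\le h(G)+nd$. So these polynomials
are polynomially bounded in number, in degree and in the logarithm of their
norms. The requirement is therefore met with probability $\ge0.98$.

Let $u$ divide $F^\pi$ and $G^\pi$. Since $G^\pi$ is a product of polynomials
$g^\pi$ as above, $u$ divides $g^\pi$ for some irreducible factor $g$ of $G$.
Lemma~\ref{special} gives $F^\pi=(g^\pi)^eQ$ with $e=\mult_g(F)$ and $u\nmid Q$.
Hence $e\ge1$ and $e_u=e$. If another candidate led to a different factor $g'$ of
$F$, then $(g')^\pi$ would divide $Q$, and so would $u$. Thus $g$ depends only on
$u$, and divides every candidate considered for $u$.

Since $g$ is a factor of $F$ of degree $\le d$, a scalar multiple of $g$ is one of
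these candidates. So those of least degree are exactly the scalar multiples of
$g$ in $\mathcal C$, and the first of them is selected, with multiplicity $e$.
Conversely, each factor $g$ in the statement is selected through any irreducible
factor $u$ of $g^\pi$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
The multiplicity of a variable in $f$ is its least exponent. The cyclotomic
factors of $f$ are given by Proposition~\ref{cyclo}. We then compute $F$, and
apply Propositions~\ref{cand} and~\ref{select} with each variable as $y$, keeping
a factor only when $y$ is the first variable that it involves. This gives the
irreducible factors of $F$ of degree $\le d$ and their multiplicities. We discard
the cyclotomic ones by comparison with the list of Proposition~\ref{cyclo}. By
Corollary~\ref{compress}, those left are the remaining factors of $f$, with the
right multiplicities.

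The cost is $\Ot(1)\,O_\varepsilon(L^{1+\varepsilon})$, and the powers of
$\log2L$ are absorbed by changing $\varepsilon$. The probability of error,
including that of the factorizations over finite fields, is less than $1/4$. The
random choices are three points, three primes and one walk, which together take
$O((n+\delta)\log\sigma L)$ bits. This proves Theorem~\ref{main2}.
Theorem~\ref{main1} is the case $n=2$, $K=\Q$.
\end{proof}

\end{document}
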